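\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Ind}{Ind}
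\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\title{Simple $\Z$-conformal algebras with quadratic dimension function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B65, 17B69; Secondary 16P90, 37B10}
\keywords{$\Gamma$-conformal algebras, multiplicative Lie conformal algebras,
finitary Lie algebras, dynamical Lie algebras, Sturmian subshifts}

\begin{document}

\begin{abstract}
We classify the finitely generated simple $\Z$-conformal algebras
(multiplicative Lie conformal algebras) in which $n$ consecutive translates of
the generators generate a Lie algebra of dimension $O(n^2)$. They are the current
algebras of finite-dimensional simple Lie algebras, together with four series
built from finitary classical Lie algebras. In particular, every simple
$\Z$-conformal algebra of finite rank is a current algebra. For unitary algebras,
such as those generated by translation invariant local Hamiltonians, we obtain
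the same list under the weaker bound $o(n^3)$, and we show that the exponent $3$
is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Lie conformal algebras encode the commutators of mutually local fields. The
simple ones of finite rank were determined by D'Andrea and Kac \cite{DK}: they
are the current algebras and the Virasoro algebra. This theorem was extended to
pseudoalgebras in \cite{BDK}. The next class in size consists of the algebras of
linear growth, whose basic examples are $gc_N$ and its relatives of orthogonal and
symplectic type (see \cite{BKL}). In this class the simple associative conformal
algebras were classified by Retakh \cite{R} and Kolesnikov \cite{Ko}, while for
Lie conformal algebras there are partial results (cf. \cite{Z}).

Many fields of interest are not local, as their operator products also have poles
at $z=q^nw$. To treat such fields, Golenishcheva-Kutuzova and Kac \cite{GK}
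introduced $\Gamma$-conformal algebras, where $\Gamma$ is a group. The principal
case is $\Gamma=\Z$. It includes the trigonometric Lie algebras (see \cite{GL}),
and it is tied to vertex algebras through Li's theory of quasi modules (see
\cite{Li1}, \cite{Li2}, \cite{LTW}). Under the name of multiplicative Lie
conformal algebras, the same objects underlie the work of De Sole, Kac, Valeri and
Wakimoto \cite{DKVW} on differential-difference equations. To our knowledge, the
classification of simple $\Z$-conformal algebras has remained open even in finite
rank (cf. \cite[Section 2]{DKVW}).

A closely related problem arises for quantum spin chains. Finitely many local
Hamiltonians and their translates generate a $\Z$-conformal algebra, and those
supported on $n$ consecutive sites generate what is called a dynamical Lie algebra.
For Hamiltonians given by Pauli strings, these Lie algebras were classified in
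\cite{WKKB} and \cite{ACEB} (see also \cite{CF}), and the small ones come from free
fermions. The methods of these papers rest on the fact that two Pauli strings
either commute or anticommute.

In the present paper we solve the classification problem in finite rank, and also
for the next class, which contains the trigonometric examples. No assumption is
made on the form of the generators. In the unitary case, we further determine the
exact order of growth at which new simple algebras appear.

We now describe the results more precisely. By \cite{GK}, a $\Z$-conformal algebra
amounts to a Lie algebra $L$ with an automorphism $T$ such that for $u,v\in L$,
\[
[T^nu,v]=0\quad\text{for all but finitely many }n\in\Z .
\]
The associated fields satisfy $(Tu)(z)=u(q^{-1}z)$ and
\[
[u(z),v(w)]=\sum_{n\in\Z}[T^nu,v](w)\,\delta\!\left(\frac{q^{-n}w}{z}\right),
\]
so the bracket of $L$ records the pole on the diagonal. Suppose that the
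translates of a finite-dimensional subspace $\fa$ generate $L$. We measure the size
of $L$ by the \emph{dimension function}
\[
\gamma(n)=\dim\langle T\fa,T^2\fa,\dots,T^n\fa\rangle ,
\]
where the angle brackets denote the Lie subalgebra generated. Algebras of finite
rank have $\gamma(n)=O(n)$. The Lie algebra $\fsl_\infty$, with $T$ shifting both
matrix indices, has $\gamma(n)$ of order $n^2$. Note that $\gamma$ counts elements
by the width of their support, whereas the Gelfand--Kirillov dimension counts them
by word length. Our results concern $\gamma$.

Our first main result (Theorem \ref{thm:main}) is that a simple $\Z$-conformal
algebra with $\gamma(n)=O(n^2)$ is of one of two kinds. It is either the current
algebra $\bigoplus_{n\in\Z}\fg$ of a finite-dimensional simple Lie algebra, or a sum
of finitely many cyclically permuted copies of a finitary Lie algebra of type
$\fsl$, $\mathfrak{so}$ or $\mathfrak{sp}$. In the second case the underlying space
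is a free module of finite rank over a Laurent polynomial ring, and for type $\fsl$
there is an untwisted and a twisted series. It follows that there is no
multiplicative counterpart of the Virasoro conformal algebra (Corollary
\ref{coro:finite}).

Our second main result (Theorem \ref{thm:gap}) is that for unitary algebras the
condition $\liminf\gamma(n)/n^3=0$ already forces the same conclusion. On the other
hand, there are uncountably many simple unitary algebras with $\gamma(n)\sim n^3$
(Proposition \ref{prop:sturm}). We do not know whether unitarity can be dropped
from the second result.

Both proofs exploit the fact that distant translates of a semisimple subalgebra
commute, so that few of them can act simultaneously on a vector of a small module.
From this we construct a module on which $L$ acts by operators of finite rank, and
then we apply Baranov's classification of finitary Lie algebras \cite{B}, \cite{BS}.
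The passage from bounded rank to a finitary module is familiar from the theory of
locally finite groups and Lie algebras (cf. \cite{H}, \cite{B}). The last step in the
proof of the second result adapts the arguments behind the Morse--Hedlund theorem
and Bergman's gap theorem (see \cite{KL}). The examples of cubic growth are modeled
on the simple algebras attached to minimal subshifts (cf. \cite{N}).

Here is the plan of the paper. Section 2 contains the definitions and the
construction of the algebras in our list. Section 3 proves the classification.
Section 4 treats unitary algebras and gives the examples of cubic growth.

\section{$\Z$-conformal algebras and finitary Lie algebras}

This section fixes the terminology and constructs the algebras that occur in the
classification. Its main result is Proposition \ref{prop:classical}. We work over
$\C$ throughout.

\subsection{$\Z$-conformal algebras}

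We begin with the basic notion, in the form given in \cite{GK} and \cite{DKVW}.

\begin{de}
A \emph{$\Z$-conformal algebra} is a Lie algebra $L$ with an automorphism $T$ such
that for any $u,v\in L$ we have $[T^nu,v]=0$ when $|n|$ is large. It is simple, or
\emph{$T$-simple}, if it is not abelian and $0$ and $L$ are the only ideals $N$ with
$T(N)=N$. It is \emph{finitely generated} if there is a finite-dimensional subspace
$\fa$, called a \emph{generating subspace}, such that the subspaces $\fa_x=T^x\fa$
$(x\in\Z)$ generate $L$ as a Lie algebra.
\end{de}

Without the prefix $T$, the words ideal, simple, quotient and module will refer to
the underlying Lie algebra. An \emph{interval} is a finite set of consecutive
integers, and its elements are called \emph{sites}. For an interval $I$, let $L_I$
be the subalgebra generated by the $\fa_x$ with $x\in I$, and set
\[
\gamma(n)=\dim L_{[1,n]} .
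\]
A second generating subspace lies in some $L_{[-c,c]}$, so its dimension function
is at most $\gamma(n+2c)$. Hence the conditions $\gamma(n)=O(n^d)$ and
$\liminf\gamma(n)/n^3=0$ do not depend on $\fa$. Each of them implies that all $L_I$
are finite-dimensional.

We say that $L$ has \emph{finite rank} if it is a finitely generated
$\C[T^{\pm1}]$-module.

\begin{lem}\label{lem:finite-rank}
If $L$ has finite rank, then $\gamma(n)=O(n)$.
\end{lem}

\begin{proof}
Choose $\fa$ with $L=\sum_x\fa_x$. Only finitely many terms of
$[\fa,L]=\sum_x[\fa,\fa_x]$ are nonzero, so $[\fa,L]$ is finite-dimensional. Now use
$L_I\subset\sum_{x\in I}(\fa_x+[\fa_x,L])$.
\end{proof}

For a Lie algebra $\fg$, the \emph{current algebra} $\Cur\fg$ is the direct sum
$\bigoplus_{n\in\Z}\fg$, with $T$ shifting the summands. If $\fg$ is simple and
finite-dimensional, then $\Cur\fg$ is $T$-simple of finite rank. For a $\Z$-conformal
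algebra $(H,S)$ and $m\ge1$, we denote by $\Ind_m(H,S)$ the Lie algebra
$H^{\oplus m}$ with
\[
T(u_0,\dots,u_{m-1})=(Su_{m-1},u_0,\dots,u_{m-2}).
\]

We shall often use the following standard fact. If $\fm_1,\dots,\fm_k$ are distinct
ideals of a Lie algebra $L$ with nonabelian simple quotients, then
\begin{equation}\label{eq:crt}
L\longrightarrow L/\fm_1\oplus\cdots\oplus L/\fm_k\quad\text{is surjective.}
\end{equation}

\subsection{Finitary classical Lie algebras}

Let $E$ be a vector space with a nondegenerate bilinear form satisfying
$(v,w)=\epsilon(w,v)$, where $\epsilon=\pm1$. For $v,w\in E$ define a skew-adjoint
operator $v\wedge w$ on $E$ by
\[
(v\wedge w)e=(w,e)v-\epsilon(v,e)w .
\]
By a \emph{formed space} we mean one of the following three structures, to each of
which we attach a Lie algebra $\fk(E)$.
\begin{itemize}
\item An \emph{orthogonal} space: $\epsilon=1$ and $\fk(E)=E\wedge E$.
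\item A \emph{symplectic} space: $\epsilon=-1$ and $\fk(E)=E\wedge E$.
\item A \emph{polarized} space: $\epsilon=1$, a decomposition $E=E^+\oplus E^-$ into
isotropic subspaces is given, and $\fk(E)$ consists of the elements of
$E^+\wedge E^-$ with trace zero on $E^+$.
\end{itemize}
These are the finitary Lie algebras of types $\mathfrak{so}$, $\mathfrak{sp}$ and
$\fsl$. Their \emph{natural modules} are $E$ in the first two cases and $E^{\pm}$ in
the third. In the polarized case we consider only subspaces $U$ that are the sum of
their intersections $U^\pm$ with $E^\pm$. For a subspace $U$, possibly degenerate,
put $\fk(U)=\fk(E)\cap(U\wedge U)$.

From now on $E$ is infinite-dimensional. Call a subspace $F$ \emph{admissible} if it
is nondegenerate and $20\le\dim F<\infty$. Every finite subset of $E$ lies in an
admissible subspace. Thus $\fk(E)$ is the directed union of the simple Lie algebras
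$\fk(F)$. It is therefore simple, and its natural modules are irreducible. The
centralizer of $\fk(F)$ preserves $F=\fk(F)E$ and acts by scalars on the natural
modules of $\fk(F)$. Consequently,
\begin{equation}\label{eq:kill}
\text{a perfect subalgebra of $\fk(E)$ commuting with $\fk(F)$ annihilates $F$.}
\end{equation}

We need the following case of the classification of irreducible finitary Lie
algebras (see \cite{B}, \cite{BS}).

\begin{thm}\label{thm:baranov}
Let $H$ be a perfect Lie algebra of finite rank operators acting irreducibly on an
infinite-dimensional complex vector space. Then $H\cong\fk(E)$ for an
infinite-dimensional formed space $E$.
\end{thm}

The next lemma produces large ideals in subalgebras of $\fk(E)$.

\begin{lem}\label{lem:ideal}
Let $F$ be admissible and let $H$ be a subalgebra of $\fk(E)$ containing $\fk(F)$.
Let $\widetilde F$ be the $H$-submodule of $E$ generated by $F$. Then the ideal $N$
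of $H$ generated by $\fk(F)$ contains $\fk(\widetilde F)$.
\end{lem}

\begin{proof}
We have $\fk(E)=\fk(F)\oplus\fq\oplus\fc$, where $\fq=\fk(E)\cap(F\wedge F^\perp)$
and $\fc$ is the centralizer of $\fk(F)$. As $\fk(F)$-modules, the three summands
have no common irreducible constituent, and $\fq$ is a sum of natural modules. Hence
\[
H=\fk(F)\oplus(H\cap\fq)\oplus(H\cap\fc),\qquad H\cap\fq=\fk(E)\cap(F\wedge U)
\]
for a subspace $U\subset F^\perp$. Since $H\cap\fc$ normalizes $H\cap\fq$, it
preserves $U$. It follows that $\widetilde F=F\oplus U$. The ideal $N$ contains
$\fk(F)$ and $H\cap\fq$. For $u,u'\in U$ and $v,v'\in F$ we have
\[
[u\wedge v,\,v'\wedge u']\equiv(v,v')\,u\wedge u'\pmod{F\wedge F}.
\]
So $[H\cap\fq,H\cap\fq]$ spans $\fk(\widetilde F)$ modulo
$\fk(F)\oplus(H\cap\fq)$, and the assertion follows.
\end{proof}

The automorphisms of $\fk(E)$ are well known. We include a proof for completeness.

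\begin{lem}\label{lem:aut}
Every automorphism $S$ of $\fk(E)$ is conjugation by an isometry $\sigma$ of $E$. In
the polarized case $\sigma$ preserves or interchanges $E^+$ and $E^-$.
\end{lem}

\begin{proof}
Let $V$ be a natural module and let $V^S$ be its twist by $S$. Given an admissible
$F$, choose admissible $F_1$ and $F_2\supset F$ with $S\fk(F)\subset\fk(F_1)$ and
$S^{-1}\fk(F_1)\subset\fk(F_2)$. The Dynkin index of an embedding of simple Lie
algebras is a positive integer and is multiplicative. The inclusion
$\fk(F)\subset\fk(F_2)$ has index one, so $S:\fk(F)\to\fk(F_1)$ has index one. Among
the nontrivial irreducible $\fk(F)$-modules, the natural ones are the only ones of
least index. Therefore $V^S$ is the direct sum of a trivial $\fk(F)$-module and
exactly one natural $\fk(F)$-module.

The embedding of that natural module in $V^S$ is unique up to a scalar, and these
embeddings are compatible with restriction to smaller $F$. After normalizing them on
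one fixed admissible subspace, we can glue them to an isomorphism from a natural
module of $\fk(E)$ onto $V^S$. Doing this for each natural module, we obtain a linear
bijection $\sigma$ of $E$ that permutes the natural modules and satisfies
$\sigma u=S(u)\sigma$. The form $(\sigma v,\sigma w)$ is $\fk(E)$-invariant and has
the same symmetry as $(v,w)$, so it is a scalar multiple of $(v,w)$. It remains to
rescale $\sigma$.
\end{proof}

\begin{de}
An isometry $\sigma$ as in Lemma \ref{lem:aut} is a \emph{shift} if $E$ is a free
$\C[\sigma^{\pm1}]$-module of finite rank and, for all $v,w\in E$, we have
$(\sigma^nv,w)=0$ when $|n|$ is large. We write $\fk(E,\sigma)$ for the Lie algebra
$\fk(E)$ equipped with conjugation by $\sigma$.
\end{de}

\begin{rem}
Concretely, $E=\C[\sigma^{\pm1}]^r$, and $(v,w)$ is the constant term of
$v(\sigma^{-1})^{t}P(\sigma)w(\sigma)$. Here $P$ is a matrix of Laurent polynomials
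with $P(\sigma^{-1})^t=\epsilon P(\sigma)$ and $\det P\ne0$. There are four series:
orthogonal, symplectic, polarized with $\sigma E^\pm=E^\pm$, and polarized with
$\sigma E^\pm=E^\mp$. They are multiplicative counterparts of the algebras
considered in \cite{BKL}.
\end{rem}

\begin{prop}\label{prop:classical}
Let $S$ be an automorphism of $\fk(E)$. Then $(\fk(E),S)$ is a finitely generated
$\Z$-conformal algebra if and only if $S$ is conjugation by a shift. In that case
$\gamma(n)=O(n^2)$.
\end{prop}

\begin{proof}
Suppose that $(\fk(E),S)$ is a finitely generated $\Z$-conformal algebra, and take
$\sigma$ from Lemma \ref{lem:aut}. Let $F$ be admissible. For large $|n|$ the algebra
$\fk(\sigma^nF)$ commutes with $\fk(F)$, so $\sigma^nF\perp F$ by \eqref{eq:kill}. In
particular $\sigma$ has no eigenvector, and $E$ is a torsion-free
$\C[\sigma^{\pm1}]$-module. If $\fk(F)$ contains a generating subspace, then
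$E=\fk(E)E=\sum_n\sigma^nF$. Thus $E$ is free of finite rank, and $\sigma$ is a shift.

Conversely, let $\sigma$ be a shift. Clearly $\fk(E,\sigma)$ is a $\Z$-conformal
algebra. Choose an admissible $F_0$ that generates $E$ over $\C[\sigma^{\pm1}]$, and
an admissible $F\supset F_0+\sigma F_0$. Let $H$ be generated by all
$\fk(\sigma^nF)$. Since $\sigma^nF\cap\sigma^{n+1}F\supset\sigma^{n+1}F_0$, the
$H$-submodule generated by $F$ contains every $\sigma^nF$, and so it is $E$. By Lemma
\ref{lem:ideal}, $H=\fk(E)$. For the generating subspace $\fk(F)$ we have
$L_{[1,n]}\subset\fk(\sigma F+\dots+\sigma^nF)$, whence $\gamma(n)\le(n\dim F)^2$.
\end{proof}

\section{Simple $\Z$-conformal algebras with quadratic dimension function}

In this section we prove the classification (Theorem \ref{thm:main}). Throughout,
$L$ is a finitely generated $T$-simple $\Z$-conformal algebra in which all $L_I$ are
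finite-dimensional. Note that $L=[L,L]$.

\subsection{Chains of perfect subalgebras}\label{sec:chains}

Our first task is to improve the generating subspace.

\begin{lem}\label{lem:perfect}
For large $k$, the last term $\fp$ of the derived series of $L_{[-k,k]}$ contains
$\fa$. Thus $\fp$ is a perfect subalgebra and a generating subspace.
\end{lem}

\begin{proof}
Choose $c$ so that $[\fa_x,\fa_y]=0$ for $|x-y|>c$ and
\begin{equation}\label{eq:c}
\fa\subset[L_{[-c,c]},L_{[-c,c]}].
\end{equation}
It suffices to show that every homomorphism $\rho$ from $L_{[-4c,4c]}$ onto a
solvable Lie algebra annihilates $\fa$. By \eqref{eq:c}, $N=\rho(L_{[-3c,3c]})$ lies
in the derived algebra of the image, so it is nilpotent. Again by \eqref{eq:c},
$\rho(\fa_x)\subset[N,N]$ for $|x|\le2c$. A nilpotent Lie algebra is generated by any
set that spans it modulo its derived algebra. Hence $N$ is generated by the
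$\rho(\fa_x)$ with $2c<|x|\le3c$. These commute with $\rho(L_{[-c,c]})$, which is
therefore central in $N$. Now \eqref{eq:c} gives $\rho(\fa)=0$.
\end{proof}

Choose $R\ge1$ with $[T^i\fp,\fp]=0$ for $|i|>R$, and put $\tau=T^R$. We now change
notation. \emph{In Sections 3 and 4, except in Section \ref{sec:sturm}, $\fa_0$ is the
subalgebra generated by $\fp,T\fp,\dots,T^{R-1}\fp$, we put $\fa_x=\tau^x\fa_0$, and
$L_I$ and $\gamma$ are formed with these $\fa_x$.} This does not affect our growth
conditions. The $\fa_x$ are perfect finite-dimensional subalgebras that generate $L$.
Every $L_I$ is perfect, and
\begin{equation}\label{eq:nn}
[\fa_x,\fa_y]=0\quad\text{for }|x-y|\ge2 .
\end{equation}
A finite-dimensional irreducible module of a finite-dimensional perfect Lie algebra
is annihilated by the radical. So $L_I$ has only finitely many maximal ideals, and
only finitely many irreducible modules of each finite dimension.

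Fix a Levi subalgebra $\fs_0$ of $\fa_0$ and put $\fs_x=\tau^x\fs_0$. Since $\fa_0$
is perfect, it is generated by $\fs_0$ as an ideal. As $\rk[a,b]\le2\rk b$ for any
operators $a,b$, there is a constant $C_0$ such that
\begin{equation}\label{eq:C0}
\dim\fa_xV\le C_0\dim\fs_xV
\end{equation}
for every $\fa_x$-module $V$. The \emph{support} of a module or a quotient of $L_I$
(or of $L$) is the set of sites $x$ at which the image of $\fa_x$, or equivalently of
$\fs_x$, is nonzero.

\begin{lem}\label{lem:support}
\emph{(1)} A finite-dimensional $L_I$-module with $k$ sites in its support has
dimension at least $k/2$.

\emph{(2)} The support of a simple quotient $\fg$ of $L_I$ is an interval $J$, and
$\fg$ is a quotient of $L_J$. Moreover $\rk\fg\ge|J|/2$ and $\dim\fg\ge|J|^2/4$.
\end{lem}

\begin{proof}
Among $k$ sites, at least $k/2$ have the same parity. The images of the corresponding
$\fs_x$ are commuting nonzero semisimple Lie algebras, so their sum is direct and has
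rank at least $k/2$. This gives (1) and the inequalities in (2). Suppose that a site
outside the support of $\fg$ had sites of the support on both sides. By
\eqref{eq:nn}, the two sides would generate commuting nonzero ideals of $\fg$, which
is impossible.
\end{proof}

A simple Lie algebra $\fg$ of rank at least $9$ is classical, and its natural modules
$V$ satisfy
\begin{equation}\label{eq:natural}
(\dim V)^2\le3\dim\fg .
\end{equation}

Current algebras are recognized as follows.

\begin{prop}\label{prop:current}
If $L$ has a nonzero finite-dimensional quotient, then $L\cong\Cur\fg$ for a
finite-dimensional simple Lie algebra $\fg$.
\end{prop}

\begin{proof}
As $L$ is perfect, it has a finite-dimensional simple quotient $\fg=L/\fm$. Its
support is finite by Lemma \ref{lem:support}. Hence each $u\in L$ lies in $T^i\fm$
for all but finitely many $i$, and in particular the ideals $T^i\fm$ are distinct.
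We obtain a homomorphism of $\Z$-conformal algebras
\[
L\longrightarrow\bigoplus_{i\in\Z}L/T^i\fm\cong\Cur\fg ,
\]
which is injective by $T$-simplicity. Take $u\notin\fm$. By \eqref{eq:crt} there are
elements $v\in L$ with arbitrary $0$-th component whose other components vanish
wherever those of $u$ do not. The brackets $[v,u]$ show that the image meets the
$0$-th summand in a nonzero ideal. So the image contains that summand, and hence all
of them.
\end{proof}

In the remaining case, simple quotients have long supports.

\begin{lem}\label{lem:long}
Assume that $L$ has no nonzero finite-dimensional quotient. For every $\ell$ there is
$K$ with the following property: if the support of a simple quotient of $L_I$
contains a site $x$ with $[x-K,x+K]\subset I$, then it has more than $\ell$ sites.
In particular, for infinitely many $N$ the algebra $L_{[1,N]}$ has a simple quotient
with support $[1,N]$.
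\end{lem}

\begin{proof}
If there is no such $K$, then by translating and restricting we find, for each
$n\ge\ell$, a simple quotient of $L_{[-n,n]}$ supported in $[-\ell,\ell]$. Since
$L_{[-\ell,\ell]}$ has finitely many maximal ideals, one and the same surjection
$L_{[-\ell,\ell]}\to\fg$ extends to $L_{[-n,n]}$ for infinitely many $n$, with the
$\fa_x$ for $|x|>\ell$ mapped to zero. It then extends to $L$, a contradiction.

For the last assertion, note that $\fs_0$ is not contained in the radical of
$L_{[-K,K]}$. So some simple quotient of $L_{[-K,K]}$ has $0$ in its support. Apply
the first assertion and Lemma \ref{lem:support}(2).
\end{proof}

\subsection{Finitary modules and the classification}

The following is the key step.

\begin{prop}\label{prop:finitary}
Assume that $\gamma(n)=O(n^2)$ and that $L$ has no nonzero finite-dimensional
quotient. Then $L$ has a quotient isomorphic to $\fk(E)$, with $E$ an
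infinite-dimensional formed space.
\end{prop}

\begin{proof}
Take a large $N$ and a simple quotient of $L_{[1,N]}$ with support $[1,N]$, as in
Lemma \ref{lem:long}. Let $V$ be a natural module of this quotient. By
\eqref{eq:natural}, $\dim V\le CN$ with $C$ independent of $N$. Put
$r(x)=\dim\fs_xV>0$.

We first show that $r(x)$ is bounded at most sites. Fix a parity, and decompose $V$
into irreducible modules $W$ for the direct sum of the $\fs_x$ with $x$ of that
parity. Let $m(W)$ be the number of these $\fs_x$ that act nontrivially on $W$. Then
$\dim W\ge2^{m(W)}$, and $r(x)$ is the sum of the dimensions of the $W$ on which
$\fs_x$ acts nontrivially. Let $m\ge1$. The number of sites that act nontrivially on
some $W$ with $m(W)>m$ is at most
\[
\sum_{m(W)>m}m(W)\le m2^{-m}\dim V .
\]
The sum of $r(x)$ over the remaining sites of this parity is at most $m\dim V$.
Taking both parities into account, we get for $k\ge1$
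\[
\#\{x\in[1,N]\mid r(x)>k\}\le2\left(m2^{-m}+m/k\right)CN .
\]
Hence there are numbers $k_j$ $(j\in\Z)$, independent of $N$, such that $r(x)>k_j$
for at most $2^{-|j|}N/10$ sites $x$. Since $\sum_j2^{-|j|}=3$, there is a site
$x\in[N/4,3N/4]$ such that $r(x+j)\le k_j$ whenever $x+j\in[1,N]$. Translate this
site to $0$. By \eqref{eq:C0}, we obtain intervals $I_N$ exhausting $\Z$ and
finite-dimensional $L_{I_N}$-modules $V_N$ with
\begin{equation}\label{eq:bounded}
\fs_0V_N\ne0,\qquad\dim\fa_jV_N\le C_0k_j\quad(j\in I_N).
\end{equation}

Next we pass to a limit. Let $U_+$ be the augmentation ideal of $U(L)$. For a fixed
interval $I$, the submodule $L_IV_N=\sum_{j\in I}\fa_jV_N$ has bounded dimension, so
there are finitely many possibilities for its composition factors. These factors
determine the traces on $V_N$ of all elements of $U_+\cap U(L_I)$. By a diagonal
argument we may assume that, for each $I$, these traces are eventually independent of
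$N$. Denote by $\theta(u)$ the eventual value of $\tr_{V_N}u$, for $u\in U_+$. Since
$\fs_0V_N\ne0$, there are $b,b'\in\fs_0$ with $\theta(bb')\ne0$.

Let $L$ act on $U(L)^*$ by $(a\psi)(u)=\psi(ua)$. Define $\varphi\in U(L)^*$ by
$\varphi(u)=\theta(bu)$, and let $M$ be the submodule generated by $\varphi$. Then
$b'\varphi\ne0$. For $a\in\fa_j$, the dimension of $aM$ is the rank of the bilinear
form $(u',u)\mapsto\theta(bu'au)$ on $U(L)$. On any finite-dimensional subspace this
form agrees with $\tr_{V_N}(bu'au)$ for large $N$. The rank of the latter form is at
most the product of the ranks of $b$ and $a$ on $V_N$, which is bounded by
\eqref{eq:bounded}. Thus each $\fa_j$, and hence all of $L$, acts on $M$ by operators
of finite rank.

Choose a submodule $M'$ for which $\dim\fs_0M'$ is positive and minimal. Since
$\fs_0\fs_0M'=\fs_0M'$, we may assume that $\fs_0M'$ generates $M'$. Then every
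proper submodule of $M'$ is annihilated by $\fs_0$, and so is the sum of all of them.
The quotient of $M'$ by this sum is a nontrivial irreducible module. It is
infinite-dimensional by our assumption on $L$, and Theorem \ref{thm:baranov} applies
to the image of $L$ in its endomorphism algebra.
\end{proof}

Every quotient of this kind accounts for a definite share of the growth.

\begin{lem}\label{lem:lower}
Let $\rho:L\to\fk(E)$ be a surjective homomorphism and let $F\subset E$ be
admissible. For all large $n$, the algebra $\rho(L_{[-n,n]})$ contains $\fk(F)$, and
its ideal generated by $\fk(F)$ has dimension at least $n^2/20$.
\end{lem}

\begin{proof}
Choose $p$ with $\fk(F)\subset\rho(L_{[-p+1,p-1]})$. By \eqref{eq:kill}, $\fa_zF=0$
for $|z|>p$. Let $V$ be a natural module of $\fk(E)$, let $n>p$, and let $\Sigma$ be
the $L_{[-n,n]}$-submodule generated by $F\cap V$. It is finite-dimensional.

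Suppose that $\Sigma$ is annihilated by $\fa_y$ and $\fa_x$, where $-n\le y<-p$ and
$p<x\le n$. Put $\Sigma'=U(L_{[y+1,x-1]})(F\cap V)\subset\Sigma$. For $z<y$ or $z>x$,
the algebra $\fa_z$ commutes with $L_{[y+1,x-1]}$ and annihilates $F$, so it
annihilates $\Sigma'$. Hence $\Sigma'$ is a nonzero finite-dimensional $L$-submodule
of $V$, which is absurd.

So the support of $\Sigma$ has at least $n-p$ sites, and Lemma \ref{lem:support}(1)
gives $\dim\Sigma\ge n/3$ for large $n$. This holds for each natural module. By Lemma
\ref{lem:ideal}, the ideal in question has dimension at least
$\frac12\cdot\frac n3\left(\frac n3-1\right)$, which exceeds $n^2/20$ for large $n$.
\end{proof}

We can now prove the classification.

\begin{thm}\label{thm:main}
The finitely generated simple $\Z$-conformal algebras with $\gamma(n)=O(n^2)$ are,
up to isomorphism, precisely the following:
\begin{enumerate}
\item $\Cur\fg$, where $\fg$ is a finite-dimensional simple Lie algebra;
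\item $\Ind_m\fk(E,\sigma)$, where $m\ge1$ and $\sigma$ is a shift of a nonzero formed
space $E$.
\end{enumerate}
The function $\gamma(n)$ has order $n$ in the first case and order $n^2$ in the
second.
\end{thm}

\begin{proof}
The listed algebras are $T$-simple, since $T$ permutes their simple ideals
transitively. They are finitely generated and have the stated growth by Proposition
\ref{prop:classical} and Lemma \ref{lem:lower}, the case of $\Cur\fg$ being clear.

Conversely, let $L$ be $T$-simple with $\gamma(n)=O(n^2)$, and assume that it is not
of type (1). By Propositions \ref{prop:current} and \ref{prop:finitary}, there is an
ideal $\fm$ with $L/\fm\cong\fk(E)$. Let $\fm_1,\dots,\fm_k$ be distinct ideals of the
form $T^i\fm$, and fix an admissible $F$. By \eqref{eq:crt}, for large $n$ the image
of $L_{[-n,n]}$ in
\[
L/\fm_1\oplus\cdots\oplus L/\fm_k\cong\fk(E)^{\oplus k}
\]
contains $\fk(F)^{\oplus k}$. The ideal of this image generated by the $j$-th copy of
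$\fk(F)$ lies in the $j$-th summand, and it has dimension at least $n^2/20$ by Lemma
\ref{lem:lower}. Thus $\gamma(2n+1)\ge kn^2/20$ for large $n$, and $k$ is bounded.

Let $m$ be the least positive integer with $T^m\fm=\fm$. The intersection of
$\fm,T\fm,\dots,T^{m-1}\fm$ is $T$-stable, hence zero. By \eqref{eq:crt}, $L$ is the
direct sum of $m$ ideals isomorphic to $\fk(E)$, and $T$ permutes them cyclically. So
$L\cong\Ind_m(\fk(E),S)$, where $S$ is the restriction of $T^m$ to one of them. The
pair $(\fk(E),S)$ is a finitely generated $\Z$-conformal algebra, being a quotient of
$(L,T^m)$. Proposition \ref{prop:classical} completes the proof.
\end{proof}

Together with Lemma \ref{lem:finite-rank}, this gives the multiplicative version of
the theorem of D'Andrea and Kac.

\begin{coro}\label{coro:finite}
Every simple $\Z$-conformal algebra of finite rank is isomorphic to $\Cur\fg$ for a
finite-dimensional simple Lie algebra $\fg$.
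\end{coro}

\section{A gap theorem for unitary $\Z$-conformal algebras}

In this section we show that the dimension function of a simple unitary algebra
cannot lie strictly between quadratic and cubic order (Theorem \ref{thm:gap}), and
that cubic order does occur.

\begin{de}
A $\Z$-conformal algebra is \emph{unitary} if it has a $T$-stable real form that
carries a positive definite $\mathrm{ad}$-invariant symmetric bilinear form.
\end{de}

For example, finitely many Hermitian local operators on a chain of
finite-dimensional spins generate, together with their translates, a unitary
$\Z$-conformal algebra. The real form consists of its skew-Hermitian elements, and
the bilinear form is the negative of the normalized trace form.

\subsection{An associative envelope}\label{sec:envelope}

In this subsection and the next, $L$ is as in Section \ref{sec:chains}, and we assume
in addition:
\begin{enumerate}
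\item[(U1)] every $L_I$ is semisimple;
\item[(U2)] $\liminf\gamma(n)/n^3=0$;
\item[(U3)] $L$ has no nonzero finite-dimensional quotient.
\end{enumerate}
We shall map $L$ to an associative algebra of comparable growth in which distant
generators have product zero. We start with two lemmas on supports.

\begin{lem}\label{lem:subwindow}
Let $\fg$ be a simple quotient of $L_J$ with support $J$, and let $[x,z]\subset J$
with $x<z$. Then the image of $L_{[x,z]}$ in $\fg$ has a simple quotient with support
$[x,z]$.
\end{lem}

\begin{proof}
We write $\fa_y$ and $L_I$ also for their images in $\fg$. Let $\fh$ be the sum of
those simple ideals of $L_{[x,z]}$ whose support contains $x$. This is the ideal
generated by $\fa_x$. If the assertion fails, then $[\fa_z,\fh]=0$. So $\fh$ is
generated by $\fa_x$ as an $L_{[x,z-1]}$-module, and $\fh\subset L_{[x,z-1]}$.

Let $N$ be the subalgebra generated by $\fh$ and the $\fa_y$ with $y<x$. It contains
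$\fa_y$ for $y\le x$. By \eqref{eq:nn}, it is normalized by $\fa_y$ for $x<y<z$ and
centralized by $\fa_y$ for $y\ge z$. Thus $N$ is a nonzero ideal of $\fg$ commuting
with $\fa_z\ne0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:deep}
There is an integer $K\ge1$ with the following property. Call a site $x$ \emph{deep}
in $I$ if $[x-K,x+K]\subset I$. If the support of a finite-dimensional $L_I$-module
contains one deep site, then it contains all deep sites.
\end{lem}

\begin{proof}
By (U2), choose $n\ge10$ with $\gamma(n)<n^3/20$. Let $\fg$ be a simple quotient of
$L_I$ whose support $[p,q]$ has at least $n$ sites. We claim that $q+n\notin I$.
Otherwise, for $2\le j<n$ the interval $[q-j+1,q-j+n]$ lies in $I$, and its algebra
has the same image in $\fg$ as $L_{[q-j+1,q]}$. By Lemma \ref{lem:subwindow} and
translation, $L_{[1,n]}$ has a simple quotient with support $[1,j]$. These quotients
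have distinct kernels, so Lemma \ref{lem:support} gives
\[
\gamma(n)\ge\sum_{j=2}^{n-1}\frac{j^2}{4}\ge\frac{n^3}{20},
\]
a contradiction. In the same way $p-n\notin I$.

Now take $K\ge n$ as in Lemma \ref{lem:long} with $\ell=n$. Then the assertion holds
for supports of simple quotients of $L_I$. The support of a module is a union of such
supports.
\end{proof}

Put $D=2K+2$. By Lemmas \ref{lem:long} and \ref{lem:subwindow}, for every large $N$
the algebra $L_{[1,N]}$ has a simple quotient with support $[1,N]$. Let $V_N$ be a
natural module of such a quotient, and let $M_N=[N/3,2N/3]\cap\Z$.

\begin{lem}\label{lem:one}
There is an infinite set $\mathcal N$ of positive integers such that for
$N\in\mathcal N$,
\[
\fa_x\fa_yV_N=0\quad\text{whenever }x,y\in M_N\text{ and }|x-y|\ge D .
\]
\end{lem}

\begin{proof}
Suppose that $\fa_x\fa_yV_N\ne0$ for such $x<y$. Put $I_1=[1,x+K]$ and
$I_2=[x+K+2,N]$. The semisimple algebras $L_{I_1}$ and $L_{I_2}$ commute, $x$ is deep
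in $I_1$, and $y$ is deep in $I_2$. The module $V_N$ has an irreducible constituent
$W_1\otimes W_2$ with $\fa_xW_1\ne0$ and $\fa_yW_2\ne0$. Lemmas \ref{lem:deep} and
\ref{lem:support}(1) give $\dim V_N\ge(N/3-2K)^2/4$. By \eqref{eq:natural}, this is
impossible if $N$ is large and $\gamma(N)\le N^3$. There are infinitely many such $N$
by (U2).
\end{proof}

Modules with this vanishing property are very restricted.

\begin{lem}\label{lem:five}
Let $\fg$ be a simple Lie algebra of rank at least $9$, and let $W$ be a nontrivial
finite-dimensional irreducible module. Suppose that $\fg$ has pairwise commuting
nonzero semisimple subalgebras $\fg_1,\dots,\fg_5$ with $\fg_p\fg_qW=0$ for $p\ne q$.
Then $W$ is a natural module.
\end{lem}

\begin{proof}
Choose nonzero semisimple elements $h_p\in\fg_p$. They are linearly independent and
lie in a common Cartan subalgebra $\fh$ of $\fg$. Every weight $\mu$ of $W$ satisfies
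\begin{equation}\label{eq:quad}
\mu(h_p)\mu(h_q)=0\quad(p\ne q).
\end{equation}
Write weights in the standard coordinates as $\mu=\sum_{i=1}^r\mu_i\ep_i$, and assume
that $W$ is not natural.

We claim that some weight has two disjoint pairs of unequal coordinates. Let
$\lambda$ be the highest weight. In type $A$, we have $\lambda_1>\lambda_{r-1}$ and
$\lambda_2>\lambda_r$ unless $\lambda$ is a multiple of $\ep_1$ or $\ep_r$. In types
$B$, $C$, $D$, unless $\lambda$ is a multiple of $\ep_1$, both $\lambda_1$ and
$\lambda_2$ are nonzero, and changes of sign give a weight with $\mu_1\ne\mu_3$ and
$\mu_2\ne\mu_4$. In the remaining cases $\lambda=\pm a\ep_i$ with $a\ge2$, and we take
the weight $\pm((a-1)\ep_i+\ep_j)$ with $j\ne i$. This proves the claim.

Let $\alpha=\ep_i-\ep_j$ and $\beta=\ep_k-\ep_l$ with $i,j,k,l$ distinct. By the claim
and Weyl invariance, $W$ has four weights
\[
\mu,\quad\mu-s\alpha,\quad\mu-t\beta,\quad\mu-s\alpha-t\beta
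\]
with $st\ne0$. The alternating sum of \eqref{eq:quad} over them yields
\begin{equation}\label{eq:polar}
\alpha(h_p)\beta(h_q)+\alpha(h_q)\beta(h_p)=0\quad(p\ne q).
\end{equation}
Let $\fh'$ be the span of the $h_p$. After renumbering we may assume that
$(\ep_1-\ep_2)(h_1)\ne0$. By \eqref{eq:polar}, the restrictions to $\fh'$ of all
$\ep_k-\ep_l$ with $k,l\ge3$ then lie on one line. These functionals, together with
$\ep_1,\ep_2,\ep_3$, span $\fh^*$. So $\dim\fh'\le4$, a contradiction.
\end{proof}

Let $\K$ consist of those $u$ in the augmentation ideal $U_+$ of $U(L)$ for which
there is an interval $I$ such that $u\in U(L_I)$ and
\[
(\tau^ju)V_N=0\quad\text{whenever }N\in\mathcal N\text{ and }I+j\subset M_N .
\]
Any larger interval will then also do. Hence $\K$ is a two-sided ideal of $U(L)$ with
$\tau\K=\K$. Set $\A=U_+/\K$, and let $\A_I$ be the image of $U_+\cap U(L_I)$ in $\A$.

\begin{prop}\label{prop:envelope}
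The image of $\fa_0$ in $\A$ is nonzero, and $\fa_x\fa_y=0$ in $\A$ for $|x-y|\ge D$.
Each $\A_I$ is a finite direct sum of matrix algebras, and for large $n$,
\[
\dim\A_{[1,n]}\le6\gamma(n+2K).
\]
\end{prop}

\begin{proof}
The first assertion holds because $V_N$ has support $[1,N]$, and the second is Lemma
\ref{lem:one}.

Let $I=[1,n]$ with $n$ large, and let $J=[1-K,n+K]$, so that $I$ is the set of deep
sites of $J$. Suppose that $N\in\mathcal N$ and $J+j\subset M_N$, and let $W$ be an
irreducible constituent of $V_N$ regarded as an $L_J$-module through $\tau^j$. Then
$\fa_x\fa_yW=0$ for $x,y\in J$ with $|x-y|\ge D$.

Assume that $L_IW\ne0$. By Lemma \ref{lem:deep}, some simple ideal $\fg$ of $L_J$
acting nontrivially on $W$ has support containing $I$. Suppose that a second simple
ideal acts nontrivially. Take $x$ in its support and $y\in I$ with $|x-y|\ge D$. Write
$W=W'\otimes W''$, where $W'$ is a $\fg$-module and $W''$ is a module for the other
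simple ideals. Then $\fa_yW'\ne0$ and $\fa_xW''\ne0$. Adding highest weights for
$\fa_x\oplus\fa_y$, we find a constituent of $W$ on which both $\fa_x$ and $\fa_y$ act
nontrivially, a contradiction. So $W$ is a $\fg$-module. Apply Lemma \ref{lem:five} to
five sites of $I$ at mutual distance at least $D$. It shows that $W$ is a natural
module of $\fg$.

Therefore $\A_I$ is a quotient of the image of $U_+\cap U(L_I)$ in
$\bigoplus_W\mathrm{End}\,W$, where $W$ runs through the natural modules of those
simple ideals of $L_J$ whose support contains $I$. Each ideal has at most two natural
modules, so the inequality follows from \eqref{eq:natural}. Finally, for any interval
$I'\subset I$, the algebra $\A_{I'}$ is a quotient of the image of $U_+\cap U(L_{I'})$
in a finite-dimensional module of the semisimple Lie algebra $L_{I'}$. Hence it is a
direct sum of matrix algebras.
\end{proof}

\subsection{The gap theorem}

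We now apply an argument of Morse--Hedlund type to $\A$.

\begin{prop}\label{prop:gap}
Under the assumptions \emph{(U1)--(U3)} we have $\gamma(n)=O(n^2)$.
\end{prop}

\begin{proof}
Let $e_x$ be the unit of $\A_{\{x\}}$, and let $f_x$ be the unit of $\A_{[x,x+D-1]}$.
The idempotents $f_x$ with $x\in2D\Z$ are pairwise orthogonal. For large $n$, at least
$n/(5D)$ of these $x$ lie in $[1,n/2-D]$. So for some pair $x,z$ among them,
\[
\dim f_x\A_{[1,n]}f_z\le25D^2n^{-2}\dim\A_{[1,n]} .
\]
By (U2) and Proposition \ref{prop:envelope}, we can fix a large even $n$ for which the
right side is less than $n/2$. The increasing sequence of spaces $f_x\A_{[1,q]}f_z$,
$n/2\le q\le n$, must then have two equal consecutive terms. That is,
\begin{equation}\label{eq:stable}
f_x\A_{[1,q]}f_z=f_x\A_{[1,q-1]}f_z\subset\A_{[1,q-1]}
\end{equation}
for some $q$ with $n/2<q\le n$.

We claim that
\begin{equation}\label{eq:reduce}
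e_0\A_{[p,h]}e_0=e_0\A_{[p,h-1]}e_0\quad\text{for }p\le0\text{ and }h\ge n .
\end{equation}
The left side is spanned by words $a_1a_2\cdots a_k$ with $a_i\in\fa_{x_i}$,
$x_i\in[p,h]$ and $x_1=x_k=0$. In a nonzero word, consecutive sites differ by less than
$D$. Suppose that $x_i=h$, and put $s=h-q\ge0$. Let $i'<i$ be the largest index with
$x_{i'}<x+s+D$, and let $i''>i$ be the smallest index with $x_{i''}<z+s+D$. Then
\[
x_{i'}\in[x+s,\,x+s+D-1],\qquad x_{i''}\in[z+s,\,z+s+D-1].
\]
In particular $1<i'$ and $i''<k$. The subword $a_{i'}\cdots a_{i''}$ lies in
$f_{x+s}\A_{[1+s,h]}f_{z+s}$. By the translate of \eqref{eq:stable} under $\tau^s$, it
is a linear combination of words with sites in $[1+s,h-1]$. Substituting this
expression lowers the number of letters at the site $h$ and leaves the first and last
letters unchanged. Induction proves \eqref{eq:reduce}.

The mirror image of this argument moves the left end $p$ inward in the same way. It
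follows that $d=\dim e_0\A e_0$ is finite. Since $\A_I$ is a direct sum of matrix
algebras, the Cauchy--Schwarz inequality gives, for $y,y'\in I$,
\[
\dim e_y\A_Ie_{y'}\le\left(\dim e_y\A_Ie_y\cdot\dim e_{y'}\A_Ie_{y'}\right)^{1/2}\le d .
\]
As $\A_I=\sum_{y,y'\in I}e_y\A_Ie_{y'}$, we obtain $\dim\A_I\le d|I|^2$.

Finally, the kernel $\fn$ of $L\to\A$ is a proper ideal stable under $\tau=T^R$. By
$T$-simplicity, $\bigcap_{i=0}^{R-1}T^i\fn=0$. Since $T^{-i}L_{[1,m]}\subset L_{[0,m]}$
for $0\le i<R$, we conclude that $\gamma(m)\le Rd(m+1)^2$ for all $m$.
\end{proof}

This leads to the main result of the section.

\begin{thm}\label{thm:gap}
Let $\widetilde L$ be a finitely generated unitary $\Z$-conformal algebra whose
dimension function satisfies $\liminf\gamma(n)/n^3=0$. Then every $T$-simple quotient
$L$ of $\widetilde L$ is isomorphic to one of the algebras $\Cur\fg$ or
$\Ind_m\fk(E,\sigma)$ of Theorem \ref{thm:main}. In particular, this holds for
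$\widetilde L$ itself if it is $T$-simple.
\end{thm}

\begin{proof}
Choose a generating subspace of $\widetilde L$ that is stable under complex
conjugation, and carry out the construction of Section \ref{sec:chains} starting from
its image in $L$. That construction only takes translates, derived subalgebras and
generated subalgebras. So each resulting $L_I$ is the image of a finite-dimensional
subalgebra of $\widetilde L$ that is stable under conjugation. Such a subalgebra is
reductive, because its real form has a positive definite invariant form. As $L_I$ is
perfect, (U1) holds. Condition (U2) is inherited from $\widetilde L$. If (U3) fails,
apply Proposition \ref{prop:current}. Otherwise apply Proposition \ref{prop:gap} and
Theorem \ref{thm:main}.
\end{proof}

\subsection{Simple algebras associated to minimal subshifts}\label{sec:sturm}

We finish by showing that the exponent $3$ in Theorem \ref{thm:gap} cannot be
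improved. Here we return to the notation of Section 2.

Let $\Omega\subset\{0,1\}^\Z$ be a minimal subshift, and let $p(n)$ be the number of
words of length $n$ that occur in it. Let $C(\Omega)$ be the algebra of locally
constant functions on $\Omega$. It is generated by the coordinate functions $t_x$,
and the shift induces an automorphism of it with $t_x\mapsto t_{x+1}$. Let
$\fsl_\infty$ be the Lie algebra of traceless $\Z\times\Z$ matrices with finitely many
nonzero entries, and let $\fsl_I$ be its subalgebra of matrices supported on
$I\times I$. Set
\[
L_\Omega=\fsl_\infty\otimes C(\Omega),
\]
where $T$ acts on both factors, sending the matrix unit $E_{ij}$ to $E_{i+1,j+1}$ and
$t_x$ to $t_{x+1}$. This is a $\Z$-conformal algebra.

Recall from \cite{MH} that there are uncountably many minimal subshifts with
$p(n)=n+1$, namely the Sturmian subshifts.

\begin{prop}\label{prop:sturm}
The algebra $L_\Omega$ is finitely generated, $T$-simple and unitary, and for a
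suitable generating subspace
\[
\gamma(n)=n(n+2)\,p(n).
\]
Consequently there are uncountably many pairwise nonisomorphic simple unitary
$\Z$-conformal algebras with $\gamma(n)=n(n+1)(n+2)$.
\end{prop}

\begin{proof}
Take $\fa=\fsl_{[0,1]}\otimes(\C+\C t_0)$. The algebra $L_{[1,n]}$ contains
$\fsl_{[1,n+1]}\otimes1$, so it has the form $\fsl_{[1,n+1]}\otimes B$. Here $B$ is the
unital algebra generated by $t_1,\dots,t_n$, which has dimension $p(n)$. This proves
finite generation and the formula for $\gamma$.

Every ideal of $L_\Omega$ has the form $\fsl_\infty\otimes J$ for an ideal $J$ of
$C(\Omega)$, and $J$ consists of the functions vanishing on some closed subset of
$\Omega$. The ideal is $T$-stable exactly when this subset is shift invariant. So
$L_\Omega$ is $T$-simple by minimality.

For the real form take the tensor product of the skew-Hermitian matrices with the
real-valued functions. It carries the positive definite invariant form
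\[
(X\otimes f,\,Y\otimes g)=-\tr(XY)\int_\Omega fg\,d\nu ,
\]
where $\nu$ is any probability measure of full support.

The linear maps of $L_\Omega$ that commute with the adjoint action form the algebra
$C(\Omega)$. Hence an isomorphism $L_\Omega\cong L_{\Omega'}$ of $\Z$-conformal algebras
induces a conjugacy between $\Omega$ and $\Omega'$. A conjugacy is given by a finite
block code, so each $\Omega$ is conjugate to at most countably many subshifts of
$\{0,1\}^\Z$. The last assertion follows by taking $\Omega$ Sturmian.
\end{proof}

\end{document}
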